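\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[left=25mm,right=25mm,top=38mm,bottom=34mm]{geometry}

\newcommand{\spa}{\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\caloL}{\overline{\mathcal{L}}}
\newcommand{\caloN}{\overline{\mathcal{N}}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\iso}{\xrightarrow{\sim}}

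\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{coro}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{nota}[subsubsection]{Notation}
\newtheorem{cons}[subsubsection]{Construction}
\numberwithin{equation}{subsection}

\begin{document}

\title{Parabolicity of $F$-isocrystals via Dwork operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Crew's parabolicity conjecture, a theorem of D'Addezio. The argument treats all dimensions at once, over any perfect field. Its main step constructs overconvergent sections by iterating Dwork operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix a perfect field $k$ of characteristic $p>0$, a smooth geometrically connected $k$-variety $X$, and a point $\eta$ of $X$ with values in a perfect field. An overconvergent $F^n$-isocrystal $\calM^\dagger$ over $X$ has an underlying convergent $F^n$-isocrystal $\calM$. Forgetting the Frobenius structures, one obtains Crew's two \textit{monodromy groups}
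$$G(\calM,\eta)\subseteq G(\calM^\dagger,\eta)\subseteq \GL(\calM_\eta).$$
When the slopes are constant, $\calM$ has a slope filtration $S_\bullet(\calM)$, whose steps need not be overconvergent. The \textit{parabolicity conjecture}, which goes back to \cite[page 460]{Cre92}, says that this filtration accounts for the whole difference between the two groups. It was proved by D'Addezio in \cite[Thm. 1.1.1]{DAd23}, and our aim is to give a simpler proof.

\begin{theo}[Theorem \ref{para:t}]\label{i-para:t}
Suppose that $\calM$ has constant slopes. Then $G(\calM,\eta)$ is the stabiliser of $S_\bullet(\calM)_\eta$ in $G(\calM^\dagger,\eta)$. If in addition the overconvergent isocrystal $\calM^\dagger$ is semi-simple, this stabiliser is a parabolic subgroup.
\end{theo}

The proof in \cite{DAd23}, outlined again in the lecture notes \cite{DAd26}, is the only earlier one we know. It rests on a minimal slope property of \textit{$\dagger$-hulls} and has three stages. The property is first proved over curves, by de Jong's reverse slope filtration \cite{deJ98} and a local-to-global argument; this case is also due to Tsuzuki \cite{Tsu23}. It is then extended to higher dimension by Kedlaya's semi-stable reduction theorem and a new Lefschetz theorem, which builds on the one of Abe--Esnault. Finally, a theory of isocrystals with punctual $\Q_p^{\mathrm{ur}}$-structure is developed in order to remove the Frobenius structures.

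\spa

We keep D'Addezio's $\dagger$-hulls and his way of applying them to rank $1$ subobjects. The first two stages are replaced by an elementary estimate on power series in several variables, and the third by a short argument of linear algebra. None of the tools just listed is needed, and neither is the $p$-adic local monodromy theorem or the full faithfulness theorem of \cite{Ked04}. Beyond the foundations of the theory, we quote two results of Kedlaya, which involve no Frobenius structure and serve only to pass from $X$ to an affine space (Theorem \ref{open:t}). We do not reprove D'Addezio's Lefschetz theorem, which has its own interest.

\subsection{Dwork operators}
The analytic part of the proof is the following statement. By duality, it gives the minimal slope property of \cite[Thm. 1.2.2]{DAd23} (see Theorem \ref{hull:t}).

\begin{theo}[Theorem \ref{max:t}]\label{i-max:t}
Let $\calN\subseteq\calM$ be a sub-$F^n$-isocrystal. If the greatest generic slope of $\calM$ occurs in $\calN$, there is a non-zero overconvergent sub-$F^n$-isocrystal $\calZ^\dagger\subseteq\calM^\dagger$ with $\calZ\subseteq\calN$.
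\end{theo}

Over an affine space with coordinates $t$, we expand a section $v$ of $\calN$ as $\sum_a t^a\Phi^m(v_{m,a})$, where $\Phi$ is the Frobenius and the exponents are smaller than $p^{nm}$. The coefficients $v_{m,a}$ are again sections of $\calN$. Normalise the greatest slope to be $0$. Then the $v_{m,a}$ are bounded and, for a suitable $v$, the largest of them does not tend to $0$ as $m$ grows. On the other hand, extracting coefficients improves the radius of convergence, so the $v_{m,a}$ approach a fixed linearly compact set of overconvergent sections. This set must therefore contain a non-zero section of $\calN$.

\spa

The closest earlier results are the local statements in one variable \cite[Cor. 8.2]{deJ98}, \cite[Lem. 4.2]{Ked04}, and their refinements in \cite[\S2]{Tsu23} and \cite[\S4.2]{DAd23}. All of them are proved with the reverse slope filtration. That the operators $v\mapsto v_{m,a}$ improve convergence is a classical idea of Dwork \cite{Dwo60}, developed by Monsky \cite{Mon71}. Our use of it is modelled on the theory of \'etale $(\varphi,\Gamma)$-modules, where the $\psi$-invariant vectors are overconvergent \cite{CC99} and the iterates of $\psi$ are attracted by Colmez's compact module $D^\sharp$ \cite{Col10}.

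\subsection{Subobjects without Frobenius structure}
The group $G(\calM,\eta)$ is defined by all the subisocrystals of the tensor constructions $\calT$ on $\calM$, whereas Theorem \ref{i-max:t} only concerns those stable under Frobenius. To bridge this gap we choose a closed point $x$ and consider the smallest subisocrystal of $\mathcal{H}om(\calT_x,\calT)$ whose fibre at $x$ contains the identity. This object is familiar from the proof of Tannaka duality \cite[Lem. 2.12]{DM82}, and it controls all the subisocrystals of $\calT$ at once. We observe that it is stable under Frobenius, because Frobenius fixes the identity.

\subsection{The structure of the article}
Conventions and quoted results are collected in \S\ref{nota:s}. The estimates on Dwork operators occupy \S\ref{dwork:s}. We deduce Theorem \ref{i-max:t} in \S\ref{max:ss}, and Theorem \ref{i-para:t} in \S\ref{stab:ss} and \S\ref{para:ss}. As an illustration, \S\ref{app:s} recovers Kedlaya's minimal slope conjecture.

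\section{Notation}\label{nota:s}

\subsection{Tannakian categories}\label{tann:ss}
Let $A$ be an object of a Tannakian category over a field of characteristic $0$. A \textit{tensor construction} on $A$ is a finite direct sum of objects $A^{\otimes i}\otimes(A^\vee)^{\otimes j}$, and $\langle A\rangle$ is the full subcategory of their subquotients. Let $\omega$ be a fibre functor of $\langle A\rangle$ over some field extension, with Tannaka group $G$. We use three standard facts.
\begin{itemize}
\item[(T1)] The group $G$ is the closed subgroup of $\GL(\omega(A))$ that stabilises $\omega(B)$ for every subobject $B$ of every tensor construction on $A$. Indeed, an element with this property acts on all subquotients, and it commutes with morphisms because it stabilises their graphs.
\item[(T2)] Any two fibre functors of $\langle A\rangle$ become isomorphic over a common extension of their fields of definition \cite[1.12--1.13]{Del90}.
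\item[(T3)] If $A$ is semi-simple, the neutral component $G^\circ$ is reductive. Indeed, semi-simplicity is preserved by extension of scalars in characteristic $0$, so $\omega(A)$ is a faithful semi-simple representation of $G$.
\end{itemize}

\subsection{Isocrystals}\label{isoc:ss}
For a perfect field $\Omega$ of characteristic $p$, we put $K(\Omega):=W(\Omega)[\tfrac1p]$, with its $p$-adic absolute value and its Frobenius automorphism $\sigma$. We abbreviate $W:=W(k)$, $K:=K(k)$, and $q:=p^n$, where $n$ is a positive integer. A general reference for this subsection is \cite[\S\S2--4]{Ked22}.

\spa

Let $X$ be a smooth connected $k$-variety with absolute Frobenius $F$. By an \textit{isocrystal} we mean a convergent isocrystal over $X/K$. Overconvergent isocrystals carry a dagger, and dropping the dagger denotes the exact $\otimes$-functor to convergent ones. An \textit{$F^n$-isocrystal} is an isocrystal $\calM$ with an isomorphism $\Phi:(F^n)^*\calM\iso\calM$, and similarly in the overconvergent case. A \textit{subisocrystal} of an $F^n$-isocrystal is not required to be stable under $\Phi$.

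\spa

A \textit{perfect point} is a point $\eta\in X(\Omega)$ with $\Omega/k$ perfect. The fibre $\calM\mapsto\calM_\eta$ is an exact faithful $\otimes$-functor to $K(\Omega)$-vector spaces, and the fibre of $\calM^\dagger$ is $\calM_\eta$. If $X$ is geometrically connected, both categories of isocrystals are Tannakian over $K$. The groups $G(\calM,\eta)$ and $G(\calM^\dagger,\eta)$ are the Tannaka groups of $\langle\calM\rangle$ and $\langle\calM^\dagger\rangle$, formed without Frobenius structures.\footnote{In \cite{DAd23} the category $\langle\calM\rangle$ is formed among crystalline isocrystals, which gives the same group. Our proof applies with either convention, since the two notions of $F^n$-isocrystal agree \cite[Thm. 2.2]{Ked22}.}

An $F^n$-structure induces a $\sigma^n$-linear bijection $\Phi_\eta$ of $\calM_\eta$. For a subisocrystal $\calN\subseteq\calM$, the image of $(F^n)^*\calN$ under $\Phi$ is a subisocrystal $\Phi(\calN)$ of the same rank, and
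\begin{equation}\label{frob:e}
\Phi(\calN)_\eta=\Phi_\eta(\calN_\eta).
\end{equation}
The same holds for overconvergent subisocrystals.

\spa

Let $V$ be an $F^n$-isocrystal over a perfect field $\Omega$. If $\Omega$ is algebraically closed, the Dieudonn\'e--Manin theorem shows that, after replacing $\Phi$ by a power and $n$ by the corresponding multiple, $V$ has a basis $(u_i)$ with $\Phi(u_i)=q^{s_i}u_i$ and $ns_i\in\Z$. The $s_i$ are the \textit{slopes}. The resulting decomposition $V=\bigoplus_{s\in\Q}V^s$ exists over every perfect $\Omega$, and it is compatible with morphisms, tensor products, and duals. The \textit{generic slopes} of an $F^n$-isocrystal over $X$ are the slopes of its fibre at a geometric generic point.

If $\calM$ has constant slopes, there are sub-$F^n$-isocrystals $\calM^{\leq s}$ with fibres $\bigoplus_{s'\leq s}\calM_\eta^{s'}$ (see \cite{Kat79} and \cite[Cor. 4.2]{Ked22}). They form the \textit{slope filtration} $S_\bullet(\calM)$, whose first non-zero step is written $S_1(\calM)$. Having constant slopes is preserved by direct sums, tensor products, duals, and subquotients.

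\subsection{Affine spaces}\label{aff:ss}
Let $R:=K\langle t_1,\dots,t_d\rangle$ be the Tate algebra. For $f=\sum_\mu c_\mu t^\mu\in R$ and $\rho\geq1$, put
$$|f|_\rho:=\sup_\mu|c_\mu|\rho^{\deg\mu}\in[0,\infty],\qquad |f|:=|f|_1.$$
The series such that $|f|_\rho<\infty$ for some $\rho>1$ form a noetherian subring $R^\dagger$. Both rings have the Frobenius lift $\varphi(f):=\sum_\mu\sigma^n(c_\mu)t^{q\mu}$. We use the following foundational facts.
\begin{itemize}
\item[(A1)] Overconvergent $F^n$-isocrystals over $\A^d_k$ are equivalent to finitely generated $R^\dagger$-modules $M^\dagger$ with an integrable connection and a horizontal isomorphism $\varphi^*M^\dagger\iso M^\dagger$. Such modules are projective. Convergent $F^n$-isocrystals have the same description over $R$, and dropping the dagger corresponds to $-\otimes_{R^\dagger}R$ (see \cite[\S2.5]{Ber96}, \cite[Rmk. 4.2.5]{Ked06}, and \cite[\S2]{Ked22}).
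\item[(A2)] For a finite \'etale morphism $f:U\to\A^d_k$, the functor $f^*$ on convergent or overconvergent $F^n$-isocrystals has a right adjoint $f_*$, given on modules by restriction of scalars. The adjunction is compatible with dropping the dagger, and a geometric fibre of $f_*\calM$ is the direct sum of the fibres of $\calM$ above it (see \cite[\S5.1]{Tsu02}).
\end{itemize}

\begin{theo}[Kedlaya]\label{open:t}
Let $X$ be a smooth connected $k$-variety of dimension $d$.
\begin{itemize}
\item[{\normalfont(i)}] Some dense open of $X$ admits a finite \'etale morphism to $\A^d_k$.
\item[{\normalfont(ii)}] If $U\subseteq X$ is a dense open and $\calM^\dagger$ is an overconvergent isocrystal over $X$, every overconvergent subisocrystal of $\calM^\dagger|_U$ is the restriction of an overconvergent subisocrystal of $\calM^\dagger$.
\end{itemize}
\end{theo}
\begin{proof}
These are \cite[Thm. 2]{Ked05} and \cite[Prop. 5.3.1]{Ked07}.
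\end{proof}

\section{Dwork operators}\label{dwork:s}

\subsection{First definitions}
Connections play no role in this section. Let $A$ be either $R$ or $R^\dagger$. A \textit{$\varphi$-module} over $A$ is a finite projective $A$-module $M$ with a $\varphi$-linear map $\Phi:M\to M$ whose linearisation $\varphi^*M\to M$ is bijective.

\begin{cons}\label{psi:c}
For $m\geq0$, put $I_m:=\{0,\dots,q^m-1\}^d$. Since $\sigma$ is bijective, we have $A=\bigoplus_{a\in I_m}t^a\varphi^m(A)$. As $(\varphi^m)^*M\to M$ is bijective, every $v\in M$ has a unique expansion
\begin{equation}\label{exp:e}
v=\sum_{a\in I_m}t^a\,\Phi^m(\psi_{m,a}(v)),\qquad \psi_{m,a}(v)\in M.
\end{equation}
We call the additive maps $\psi_{m,a}$ the \textit{Dwork operators} of $M$. They are defined in particular for $(M,\Phi)=(A,\varphi)$. By uniqueness, for $a\in I_m$, $b\in I_1$, and $f\in A$,
\begin{equation}\label{rules:e}
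\psi_{m+1,a+q^mb}=\psi_{1,b}\circ\psi_{m,a},\qquad \psi_{1,b}(f\,\Phi(v))=\psi_{1,b}(f)\,v.
\end{equation}
\end{cons}

\begin{nota}
For the rest of \S\ref{dwork:s}, let $M^\dagger$ be a $\varphi$-module over $R^\dagger$ and let $M:=M^\dagger\otimes_{R^\dagger}R$. Again by uniqueness in \eqref{exp:e}, the Dwork operators of $M$ preserve $M^\dagger$ and every sub-$\varphi$-module of $M$.

We realise $M^\dagger$ as a direct summand of $(R^\dagger)^r$ and write $e_1,\dots,e_r\in M^\dagger$ for the projections of the standard basis. Thus $M\subseteq R^r$, and every $v=(v_1,\dots,v_r)\in M$ satisfies $v=\sum_iv_ie_i$. Put $|v|_\rho:=\max_i|v_i|_\rho$ and $|v|:=|v|_1$. Then $M$ is complete for $|\cdot|$, and $v$ lies in $M^\dagger$ as soon as $|v|_\rho<\infty$ for some $\rho>1$. The identity $(|c|\rho^j)^q=|c|^{q-1}\cdot|c|\rho^{qj}$, applied to each coefficient, gives the convexity inequality
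\begin{equation}\label{conv:e}
|v|_\rho^{\,q}\leq|v|^{q-1}\,|v|_{\rho^q}.
\end{equation}

Let $\Omega$ be an algebraic closure of $k(t_1,\dots,t_d)$. Sending $t_i$ to its Teichm\"uller lift $[t_i]$ defines a homomorphism $R\to K(\Omega)$ which intertwines $\varphi$ and $\sigma^n$. Hence
$$\tM:=M\otimes_RK(\Omega)\subseteq K(\Omega)^r$$
is an $F^n$-isocrystal over $\Omega$, on which $\Phi$ is bijective. We endow it with the maximum norm $|\cdot|$. If $M$ comes from an $F^n$-isocrystal over $\A^d_k$, then $\tM$ is its geometric generic fibre.
\end{nota}

\subsection{Two estimates}
The first lemma shows that the slopes govern the size of the Dwork operators. The second shows that these operators enlarge the radius of convergence.

\begin{lemm}\label{size:l}
For every $v\in M$ and $m\geq0$, we have $\max_{a\in I_m}|\psi_{m,a}(v)|=|\Phi^{-m}(v)|$, where the right-hand side is computed in $\tM$. In particular, $M\to\tM$ is an isometry.
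\end{lemm}
\begin{proof}
Applying $\Phi^{-m}$ to \eqref{exp:e} gives $\Phi^{-m}(v)=\sum_a[t]^{a/q^m}\psi_{m,a}(v)$. Working one coordinate at a time, it suffices to check that
$$\Big|\sum_{a\in I_m}[t]^{a/q^m}f_a\Big|=\max_{a\in I_m}|f_a|$$
for every non-zero family $(f_a)$ in $R$. After scaling by a power of $p$, the maximum is $1$. The sum then lies in $W(\Omega)$ and reduces to $\sum_at^{a/q^m}\bar f_a$, with $\bar f_a\in k[t]$ not all zero. This reduction is non-zero because the monomials $t^{a/q^m}$ are linearly independent over $k[t]$.
\end{proof}

\begin{lemm}\label{radius:l}
There exist $\rho>1$ and $C\geq1$ such that the $|e_i|_\rho$ are finite and
$$|\psi_{1,b}(v)|_{\rho^q}\leq C\,|v|_\rho\qquad\text{for all }v\in M\text{ and }b\in I_1.$$
\end{lemm}
\begin{proof}
For $f=\sum_\mu c_\mu t^\mu\in R$ we have $\psi_{1,b}(f)=\sum_\mu\sigma^{-n}(c_{q\mu+b})t^\mu$, so that $|\psi_{1,b}(f)|_{\rho^q}\leq|f|_\rho$ for every $\rho\geq1$. The $\Phi(e_j)$ generate $M^\dagger$, so we can write $e_i=\sum_jh_{ij}\Phi(e_j)$ with $h_{ij}\in R^\dagger$. Choose $\rho>1$ such that all the $|h_{ij}|_\rho$ and $|e_j|_{\rho^q}$ are finite. By \eqref{rules:e},
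$$\psi_{1,b}(v)=\sum_{i,j}\psi_{1,b}(v_ih_{ij})\,e_j.$$
Thus any $C\geq1$ which bounds the products $|h_{ij}|_\rho|e_j|_{\rho^q}$ works.
\end{proof}

\subsection{Overconvergent sections}

\begin{prop}\label{section:p}
Let $N\subseteq M$ be a sub-$\varphi$-module over $R$. If the greatest slope of $\tM$ occurs in $\tN:=N\otimes_RK(\Omega)$, then $N\cap M^\dagger\neq0$.
\end{prop}

\begin{proof}
\textit{Step 1: normalisation.} The statement is unchanged if we replace $(\varphi,\Phi)$ by a power or multiply $\Phi$ by a power of $p$. We may therefore assume that $\tM$ has a basis $(u_i)$ with $\Phi(u_i)=q^{s_i}u_i$ and $\max_is_i=0$. Then
$$\Phi^{-m}\Big(\sum_ic_iu_i\Big)=\sum_i\sigma^{-nm}(c_i)\,q^{-ms_i}u_i.$$
No coordinate increases in absolute value, and those of slope $0$ keep their absolute value. Since $N$ spans $\tN\subseteq\tM$, some $v\in N$ has a non-zero coordinate of slope $0$, and we may take $|v|\leq1$. All norms on $\tM$ are equivalent, so Lemma \ref{size:l} provides constants $B\geq1$ and $\delta>0$ such that, for all $m\geq0$,
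\begin{align}
\max_{a\in I_m}|\psi_{m,a}(w)|&\leq B\,|w|\quad\text{for every }w\in M,\label{upper:e}\\
\max_{a\in I_m}|\psi_{m,a}(v)|&\geq\delta.\label{lower:e}
\end{align}
Take $\rho$ and $C$ as in Lemma \ref{radius:l} and consider the $W$-module
$$\Lambda:=\{z\in M\ :\ |z|_\rho\leq2BC\}\subseteq M^\dagger.$$
We will show that $N\cap\Lambda\neq0$.

\spa

\textit{Step 2: for every $0<\varepsilon\leq1$ there are $y\in N$ and $z\in\Lambda$ with $|y|\geq\delta$ and $|y-z|\leq\varepsilon$.} Approximating the coefficients of $v=\sum_iv_ie_i$ by polynomials, we find $w\in M$ with $|w|_\rho<\infty$ and $|v-w|\leq\varepsilon/B$. In particular, $|w|\leq1$. Put
$$\beta_m:=\max_{a\in I_m}|\psi_{m,a}(w)|_\rho.$$
By \eqref{rules:e}, every vector $w'$ occurring in the definition of $\beta_{m+1}$ has the form $\psi_{1,b}(\psi_{m,a}(w))$. It satisfies $|w'|\leq B$ by \eqref{upper:e}, and $|w'|_{\rho^q}\leq C\beta_m$ by Lemma \ref{radius:l}. Hence \eqref{conv:e} gives
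$$\beta_{m+1}^{\,q}\leq B^{q-1}C\,\beta_m\leq(BC)^{q-1}\beta_m.$$
By induction, $\beta_m/(BC)\leq(\beta_0/(BC))^{1/q^m}$. As $\beta_0$ is finite, we have $\beta_m\leq2BC$ for some $m$. For this $m$, choose $a\in I_m$ attaining the maximum in \eqref{lower:e}, and set
$$y:=\psi_{m,a}(v)\in N,\qquad z:=\psi_{m,a}(w)\in\Lambda.$$
Then $|y|\geq\delta$, and $|y-z|\leq B|v-w|\leq\varepsilon$ by \eqref{upper:e}.

\spa

\textit{Step 3: passage to the limit.} For $j\geq1$, let $M_j:=\{w\in M:|w|<\delta/j\}$, and let $E_j\subseteq M/M_j$ be the intersection of the images of $N$ and $\Lambda$. The coefficient of $t^\mu$ in an element of $\Lambda$ has norm at most $2BC\rho^{-\deg\mu}$, which is smaller than $\delta/j$ for all but finitely many $\mu$. Thus the image of $\Lambda$ in $M/M_j$ is a $W$-module of finite length, and so is $E_j$.

The inverse system $(E_j)$ therefore satisfies the Mittag-Leffler condition. It follows that the image of $\varprojlim_jE_j$ in $E_1$ equals the image of $E_j$ for $j$ large. The latter is non-zero by Step 2, applied with $\varepsilon<\delta/j$. So there is a non-zero element of $\varprojlim_jE_j\subseteq\varprojlim_jM/M_j=M$, and it lies in the closures of both $N$ and $\Lambda$ for $|\cdot|$. Now $N$ is closed, as is every submodule of a finite module over a Tate algebra \cite[\S5.2.7]{BGR84}, and $\Lambda$ is closed because it is defined by a closed condition on each coefficient. Hence $N\cap\Lambda\neq0$.
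\end{proof}

\section{Main theorems}\label{main:s}

\subsection{Maximal slope and \texorpdfstring{$\dagger$}{dagger}-hulls}\label{max:ss}
In this subsection $X$ is a smooth connected $k$-variety and $\calM^\dagger$ is an overconvergent $F^n$-isocrystal over $X$.

\begin{theo}\label{max:t}
Let $\calN\subseteq\calM$ be a sub-$F^n$-isocrystal. If the greatest generic slope of $\calM$ occurs in $\calN$, there is a non-zero overconvergent sub-$F^n$-isocrystal $\calZ^\dagger\subseteq\calM^\dagger$ with $\calZ\subseteq\calN$.
\end{theo}

\begin{proof}
Suppose first that $X=\A^d_k$, and let $M^\dagger$ and $N\subseteq M$ be the modules given by (A1). By Proposition \ref{section:p}, the $R^\dagger$-module $Z^\dagger:=N\cap M^\dagger$ is non-zero. It is finitely generated, and it is stable under the connection, under $\Phi$, and under the Dwork operators. The map $\varphi^*Z^\dagger\to Z^\dagger$ is thus bijective, by the existence and uniqueness of the expansion \eqref{exp:e}. By (A1), the module $Z^\dagger$ defines the required subobject.

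\spa

In general, Theorem \ref{open:t}(i) gives a dense open $U\subseteq X$ and a finite \'etale morphism $f:U\to\A^d_k$. By (A2), the functor $f_*$ does not change the set of generic slopes. The first case then provides a non-zero overconvergent sub-$F^n$-isocrystal $\calY^\dagger\subseteq f_*(\calM^\dagger|_U)$ with $\calY\subseteq f_*(\calN|_U)$. The adjoint morphism $f^*\calY^\dagger\to\calM^\dagger|_U$ is non-zero, and it sends $f^*\calY$ into $\calN|_U$. By Theorem \ref{open:t}(ii), its image is the restriction of a non-zero overconvergent subisocrystal $\calZ^\dagger\subseteq\calM^\dagger$. The relations $\Phi(\calZ^\dagger)=\calZ^\dagger$ and $\calZ\subseteq\calN$ hold over $U$. They hold over $X$ because they can be checked on a single fibre.
\end{proof}

\begin{defi}[after D'Addezio]
The \textit{$\dagger$-hull} of a sub-$F^n$-isocrystal $\calN\subseteq\calM$ is the smallest overconvergent sub-$F^n$-isocrystal $\caloN^\dagger\subseteq\calM^\dagger$ such that $\calN\subseteq\caloN$. It exists because ranks are finite and dropping the dagger commutes with finite intersections.
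\end{defi}

\begin{theo}[See also {\cite[Thm. 1.2.2]{DAd23}}]\label{hull:t}
If $\calM$ has constant slopes, every non-zero sub-$F^n$-isocrystal $\calN\subseteq\calM$ satisfies $S_1(\calN)=S_1(\caloN)$.
\end{theo}

\begin{proof}
We may replace $\calM^\dagger$ by $\caloN^\dagger$. Let $s$ be the smallest slope of $\calM$, and suppose that it occurs in $\calM/\calN$. Then the greatest slope of $\calM^\vee$ occurs in the subobject $(\calM/\calN)^\vee$. Theorem \ref{max:t} gives a non-zero $\calZ^\dagger\subseteq(\calM^\dagger)^\vee$ with $\calZ\subseteq(\calM/\calN)^\vee$. The annihilator of $\calZ^\dagger$ is a proper overconvergent sub-$F^n$-isocrystal of $\calM^\dagger$ whose underlying isocrystal contains $\calN$. This contradicts $\caloN^\dagger=\calM^\dagger$.

Hence $s$ does not occur in $\calM/\calN$, and the morphism $S_1(\calM)\to\calM/\calN$ vanishes. We obtain $S_1(\calM)\subseteq\calN$, and so $S_1(\calN)=S_1(\calM)$.
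\end{proof}

\subsection{The stabiliser of the slope filtration}\label{stab:ss}
We now assume that $X$ is geometrically connected and that $\calM$ has constant slopes. Choose a closed point $x$ of $X$. The field $K':=K(k(x))$ is a finite extension of $K$, and we fix an algebraic closure $\Kbar$ of $K'$. Put $H:=G(\calM,x)$ and $G:=G(\calM^\dagger,x)$, and let $P\subseteq G$ be the stabiliser of $S_\bullet(\calM)_x$. The steps of the slope filtration are subisocrystals of $\calM$, so $H\subseteq P$.

The proof of the next lemma follows D'Addezio's argument in \cite[\S4.3]{DAd23}, with an additional constant factor $D$.

\begin{lemm}\label{stable:l}
Let $\calT^\dagger$ be a tensor construction on $\calM^\dagger$, let $D$ be an $F^n$-isocrystal over $k$, and give $\calE^\dagger:=\calT^\dagger\otimes_KD$ the product Frobenius structure. For every sub-$F^n$-isocrystal $\calB\subseteq\calE$, the subspace $\calB_x\subseteq\calE_x$ is stable under $P$.
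\end{lemm}

\begin{proof}
As an overconvergent isocrystal, $\calE^\dagger$ is a direct sum of copies of $\calT^\dagger$. It thus belongs to $\langle\calM^\dagger\rangle$, and $G$ acts on $\calE_x=\calT_x\otimes_KD$ through the first factor. Slope filtrations are compatible with tensor operations, so $P$ preserves the slope filtrations of $\calE_x$ and of its exterior powers.

We may assume that $\calB$ has rank $r>0$. Let $s$ be the slope of the rank $1$ subobject $\calL:=\bigwedge^r\calB$ of $\bigwedge^r\calE$, and let $\caloL^\dagger\subseteq\bigwedge^r\calE^\dagger$ be its $\dagger$-hull. Theorem \ref{hull:t} says that $\calL=S_1(\caloL)$, whence
$$\calL_x=\caloL_x\cap\big({\textstyle\bigwedge^r}\calE_x\big)^{\leq s}.$$
The first space on the right is stable under $G$, being the fibre of an overconvergent subisocrystal. The second is stable under $P$. Therefore $P$ stabilises the line $\bigwedge^r\calB_x$, and hence the subspace $\calB_x$.
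\end{proof}

\begin{prop}\label{equal:p}
We have $H=P$.
\end{prop}

\begin{proof}
Let $\calT^\dagger$ be a tensor construction on $\calM^\dagger$, let $\calN\subseteq\calT$ be any subisocrystal, and let $g\in P(\Kbar)$. Algebraic groups in characteristic $0$ are reduced, so by (T1) it is enough to show that $g$ stabilises $\calN_x\otimes_{K'}\Kbar$.

\spa

Since $K'/K$ is finite, $D:=\Hom_K(\calT_x,K)$ is an $F^n$-isocrystal over $k$, with Frobenius $\ell\mapsto\sigma^n\circ\ell\circ\Phi_x^{-1}$. Put $\calE^\dagger:=\calT^\dagger\otimes_KD$. Its fibre is
$$\calE_x=\Hom_K(\calT_x,\calT_x),$$
where $K'$ and $G$ act on the target and the Frobenius is $h\mapsto\Phi_x\circ h\circ\Phi_x^{-1}$. In particular, the Frobenius fixes $\id\in\calE_x$.

Let $\calB\subseteq\calE$ be the smallest subisocrystal whose fibre contains $\id$. It exists because taking fibres commutes with finite intersections. By \eqref{frob:e}, the fibre of $\Phi(\calB)$ also contains $\id$, so $\calB\subseteq\Phi(\calB)$. The ranks being equal, $\calB=\Phi(\calB)$ is a sub-$F^n$-isocrystal. Lemma \ref{stable:l} now gives
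$$g\cdot\id\in\calB_x\otimes_{K'}\Kbar.$$

Consider the morphism of isocrystals
$$\pi:\calE=\calT\otimes_K\Hom_K(\calT_x,K)\longrightarrow(\calT/\calN)\otimes_K\Hom_K(\calN_x,K)$$
given by projection and restriction. On fibres, it sends $h$ to the composite $\calN_x\hookrightarrow\calT_x\xrightarrow{h}\calT_x\to\calT_x/\calN_x$. Thus $\pi_x(\id)=0$, and the minimality of $\calB$ gives $\calB\subseteq\ker(\pi)$. It follows that $\pi_x\otimes\Kbar$ kills $g\cdot\id$. But $g\cdot\id$ is the map $\calT_x\to\calT_x\otimes_{K'}\Kbar$ sending $v$ to $g(v\otimes1)$. Hence $g$ maps $\calN_x$ into $\calN_x\otimes_{K'}\Kbar$.
\end{proof}

\subsection{Parabolicity and proof of Theorem \ref{i-para:t}}\label{para:ss}
We keep the notation of \S\ref{stab:ss}. The cocharacter defined by the slopes need not take values in $G$, but it normalises $G^\circ$, and this is enough.

\begin{lemm}\label{parab:l}
If $G^\circ$ is reductive, then $P$ is a parabolic subgroup of $G$, that is, $G/P$ is proper.
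\end{lemm}

\begin{proof}
By (T1), the Lie algebra $\mathfrak g\subseteq\End_{K'}(\calM_x)$ of $G$ consists of the endomorphisms that preserve the fibres of all overconvergent subisocrystals of tensor constructions on $\calM^\dagger$. By \eqref{frob:e}, Frobenius maps this family of subspaces into itself. Therefore $\Phi_x^{-1}\mathfrak g\,\Phi_x\subseteq\mathfrak g$, with equality for dimension reasons. So $\mathfrak g$ is a sub-$F^n$-isocrystal of $\End_{K'}(\calM_x)$, and it is the direct sum of its slope components.

Choose an integer $e>0$ clearing the denominators of the slopes, and let $\lambda:\Gm\to\GL(\calM_x)$ act on $\calM_x^s$ with weight $-es$. We have just seen that $\lambda$ normalises $\mathfrak g$, so it normalises $G^\circ$. The group $G':=G^\circ\cdot\lambda(\Gm)$ is then connected and reductive. The stabiliser $P'\subseteq G'$ of the slope filtration is the subgroup attached to the cocharacter $\lambda$, and it is parabolic by \cite[Prop. 8.4.5]{Spr98}. Since $P'$ contains $\lambda(\Gm)$, the variety $G^\circ/(G^\circ\cap P)\simeq G'/P'$ is proper. Over $\Kbar$, finitely many translates of it cover $G/P$.
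\end{proof}

\begin{theo}\label{para:t}
Let $X$ be a smooth geometrically connected $k$-variety, $\eta$ a perfect point of $X$, and $\calM^\dagger$ an overconvergent $F^n$-isocrystal over $X$ with constant slopes. Then $G(\calM,\eta)$ is the stabiliser of $S_\bullet(\calM)_\eta$ in $G(\calM^\dagger,\eta)$. If in addition the overconvergent isocrystal $\calM^\dagger$ is semi-simple, this stabiliser is a parabolic subgroup.
\end{theo}

\begin{proof}
For $\eta=x$, the first assertion is Proposition \ref{equal:p}, and the second follows from (T3) and Lemma \ref{parab:l}. For general $\eta$, the fibre functors of $\langle\calM\rangle$ at $x$ and at $\eta$ become isomorphic over some field extension, by (T2). Composing with $\langle\calM^\dagger\rangle\to\langle\calM\rangle$, we get a compatible isomorphism between the fibre functors of $\langle\calM^\dagger\rangle$. These isomorphisms identify the inclusion $H\subseteq G$ with $G(\calM,\eta)\subseteq G(\calM^\dagger,\eta)$. They also match the slope filtrations, since the $S_i(\calM)$ are subobjects of $\calM$. Both assertions can be checked after a field extension, so they hold at $\eta$.
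\end{proof}

\section{An application}\label{app:s}

\subsection{The minimal slope conjecture}
Several consequences of Theorem \ref{hull:t} are drawn in \cite[\S5]{DAd23}. We recall one of them, with D'Addezio's deduction, since its whole proof is now short. It was conjectured by Kedlaya \cite[Rmk. 5.14]{Ked22}, proved over curves in \cite{Tsu23}, and proved in general in \cite[\S5.3]{DAd23}.

\begin{coro}
Over a smooth connected $k$-variety, consider irreducible overconvergent $F^n$-isocrystals $\calM_1^\dagger$ and $\calM_2^\dagger$ with constant slopes. Every isomorphism of $F^n$-isocrystals $S_1(\calM_1)\iso S_1(\calM_2)$ is induced by an isomorphism $\calM_1^\dagger\iso\calM_2^\dagger$.
\end{coro}

\begin{proof}
Let $\calN\subseteq\calM_1\oplus\calM_2$ be the graph of the given isomorphism. By Theorem \ref{hull:t} we have $S_1(\caloN)=\calN$, so $\caloN$ contains neither $S_1(\calM_1)\oplus0$ nor $0\oplus S_1(\calM_2)$. By irreducibility, $\caloN^\dagger$ meets both summands of $\calM_1^\dagger\oplus\calM_2^\dagger$ trivially. Its two projections are non-zero, hence surjective. Thus $\caloN^\dagger$ is the graph of the required isomorphism.
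\end{proof}

\end{document}
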